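# Degree-bounded hardness of $d$-Scattered Set via Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsikarelis, Lampis and Paschos proved that $d$-Scattered Set cannot be approximated within $\Delta^{\lfloor d/2\rfloor-\varepsilon}$ on graphs of maximum degree $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We give a one-page proof in which their layered random gadget is replaced by a Hamming graph. The reduction is deterministic, so the theorem also holds under $\mathrm P\ne\mathrm{NP}$. We add a one-paragraph proof of the matching upper bound.

## 1. Introduction

Graphs are finite, simple and undirected. A vertex set is *$d$-scattered* if its members are pairwise at distance at least $d$. Let $\alpha_d(G)$ be the largest size of such a set, so that $\alpha=\alpha_2$ is the independence number. A $\rho$-approximation for $d$-Scattered Set returns a $d$-scattered set of size at least $\alpha_d(G)/\rho$. Throughout, $k=\lfloor d/2\rfloor$.

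### Previous results

On graphs of maximum degree $\Delta$, Eto, Ito, Liu and Miyano [4] proved APX-hardness and gave approximation ratios $O(\Delta^{d-1})$ and $O(\Delta^{d-2}/d)$.

Katsikarelis, Lampis and Paschos [5] determined the correct exponent. Their main theorem (Theorem 3.1) says that, for $d\ge4$, $\varepsilon\in(0,k)$ and sufficiently large $\Delta$, there is no polynomial-time $\Delta^{k-\varepsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$. They also show that greedy algorithms achieve ratio $O(\Delta^k)$ (Theorem 3.14).

Their hardness proof reduces from bounded-degree Independent Set. Each vertex becomes a tree, and the levels of the tree are overlaid with powers of cycles with random matchings. The analysis takes seven lemmas and uses the Bollobás–Chung theorem [1] on the diameter of a cycle plus a random matching. This is the only earlier proof I know, although I have not been able to search the later literature.

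### What is new

**Theorem 1.** *For every $d\ge3$ and $\varepsilon\in(0,k)$ there is a $\Delta_0$ such that, for every $\Delta\ge\Delta_0$, it is NP-hard to approximate $d$-Scattered Set within $\Delta^{k-\varepsilon}$ on graphs of maximum degree at most $\Delta$.*

This implies Theorem 3.1 of [5]. We keep the outline of that paper's reduction: there is one gadget per vertex, and gadgets are joined by edges when $d$ is even and glued at vertices when $d$ is odd.

The new ingredient is the gadget. All one needs is a low-degree graph in which some vertex has many others at distance equal to the diameter. A Hamming graph has this property by inspection. This removes the trees, the level-by-level overlays, the graph powers, the randomness and the Bollobás–Chung theorem. The construction no longer depends on $\varepsilon$, and one argument covers both parities.

Our only external input is the starting point of [5], the hardness of ordinary Independent Set.

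**Fact.** *For every $\eta\in(0,1)$ and every sufficiently large $D$, it is NP-hard to approximate Independent Set within $D^{1-\eta}$ on graphs of maximum degree at most $D$.*

Hardness of this order goes back to Trevisan [6]. Chan [3] proves NP-hardness even for the factor $cD/\log^4D$, where $c>0$ is an absolute constant.

The proof in [5] uses the randomized version of the Fact from [2, Theorem 5.2]. Our simplification does not rely on the difference. With that version as input, the proof below gives exactly their conclusion, "unless $\mathrm{NP}\subseteq\mathrm{BPP}$".

## 2. The proof

Write
$$d-1=2h+\ell,\qquad \ell\in\{0,1\}.$$
Then $k=h+\ell$, and $h\ge1$ because $d\ge 3$.

**Lemma 2.** *Fix integers $d\ge3$ and $q\ge1$. Given a graph $G$ of maximum degree at most $q^k$, one can construct in polynomial time a graph $G'$ of maximum degree at most $dq$ with $\alpha_d(G')=\alpha(G)$. Moreover, any $d$-scattered set of $G'$ yields, in polynomial time, an independent set of $G$ of the same size.*

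**Proof.** *The gadget.* Let $H$ be the Hamming graph on $\{0,1,\dots,q\}^h$, in which two words are adjacent if they differ in exactly one coordinate. The distance between two words is the number of coordinates in which they differ. Thus $H$ has degree $hq$ and diameter $h$. Call $(0,\dots,0)$ the *root*, and call the $q^h$ words with no zero coordinate *ports*. Every port is at distance $h$ from the root.

*The graph $G'$.* For each vertex $v$ of $G$, take a copy $H_v$ of $H$, with root $r_v$. Assign each edge at $v$ to a port of $H_v$, with at most $q^\ell$ edges per port. This is possible because $\deg v\le q^hq^\ell$. For each edge $uv$ of $G$, take its port in $H_u$ and its port in $H_v$, and

- join them by an edge if $\ell=1$;
- identify them if $\ell=0$.

If $\ell=1$, a port gains at most $q$ neighbours. If $\ell=0$, it is identified with at most one other port, so it gains at most $hq$ neighbours. Hence all degrees are at most $2hq\le dq$.

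Distances in $G'$ have two properties.

**(a)** *For $u\ne v$, the copies $H_u$ and $H_v$ are within distance $\ell$ of each other if and only if $uv\in E(G)$.* If $\ell=1$, the copies are disjoint and the only edges between them are those we added. If $\ell=0$, each port serves at most one edge, so the two copies share a vertex exactly when $uv\in E(G)$.

**(b)** *Every vertex within distance $h$ of $r_v$ lies in $H_v$.* Indeed, a path from $r_v$ can leave $H_v$ only from a port, and it needs $h$ steps to reach one.

*From scattered sets to independent sets.* Let $K$ be $d$-scattered in $G'$. For each $x\in K$, choose $v(x)$ with $x\in H_{v(x)}$. Suppose that $v(x)$ and $v(y)$ are equal or adjacent for distinct $x,y\in K$. Since $H$ has diameter $h$, property (a) gives
$$\operatorname{dist}(x,y)\le h+\ell+h=d-1,$$
a contradiction. So the vertices $v(x)$ form an independent set of size $|K|$.

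*From independent sets to scattered sets.* Let $I$ be independent in $G$. Suppose that $\operatorname{dist}(r_u,r_v)\le d-1$ for distinct $u,v\in I$. Cut a shortest path from $r_u$ to $r_v$ into three consecutive, possibly trivial, pieces of lengths at most $h$, $\ell$ and $h$. By (b), the middle piece runs from $H_u$ to $H_v$. By (a), $uv\in E(G)$, a contradiction. So $\{r_v:v\in I\}$ is a $d$-scattered set of size $|I|$. ∎

**Proof of Theorem 1.** Put $q=\lfloor\Delta/d\rfloor$ and $D=q^k$, so that $dq\le\Delta$. By Lemma 2, a $\Delta^{k-\varepsilon}$-approximation for $d$-Scattered Set on graphs of degree at most $\Delta$ gives the same ratio for Independent Set on graphs of degree at most $D$. For all sufficiently large $\Delta$,
$$\Delta^{k-\varepsilon}\le(2dq)^{k-\varepsilon}\le q^{k-\varepsilon/2}=D^{1-\varepsilon/(2k)}.$$
Since $D\to\infty$ as $\Delta\to\infty$, the Fact with $\eta=\varepsilon/(2k)$ completes the proof. ∎

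## 3. The matching upper bound

This section is not needed for Theorem 1. It reproves Theorem 3.14 of [5], with an explicit constant and without the merge operation used there. It applies to every greedy algorithm, since these return inclusion-maximal solutions.

**Proposition 3.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Every inclusion-maximal $d$-scattered set $S$ satisfies*
$$\alpha_d(G)\le\Delta(\Delta-1)^{k-1}|S|.$$

**Proof.** By maximality, the balls of radius $d-1$ around the vertices of $S$ cover $G$. It suffices to cover each ball by at most $\Delta(\Delta-1)^{k-1}$ sets whose members are pairwise within distance $d-1$, because a $d$-scattered set meets each such set at most once.

Let $T$ be a breadth-first search tree of the ball, rooted at its centre. Its truncation at depth $k$ has at most $\Delta(\Delta-1)^{k-1}$ leaves (childless vertices). For each such leaf $z$, let $C_z$ consist of $z$ together with its ancestors and descendants in $T$. These sets cover the ball. Consider two distinct vertices of $C_z$. If one is an ancestor of the other, their distance is at most $d-1$. Otherwise both are proper descendants of $z$. Then $z$ has depth $k$, and their distance is at most $2(d-1-k)=2h\le d-1$. ∎

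## 4. Remarks

**A sharper lower bound.** In the proof of Theorem 1 we have $(\Delta/(2d))^k\le D\le\Delta^k$. Using Chan's factor $cD/\log^4D$ therefore gives, for all sufficiently large $\Delta$, NP-hardness of approximation within
$$\frac{c}{(2d)^k k^4}\cdot\frac{\Delta^k}{\log^4\Delta}.$$
For fixed $d$, this matches Proposition 3 up to a factor $O(\log^4\Delta)$.

**The threshold $\Delta_0$.** As in the proof in [5], "sufficiently large $\Delta$" depends on $d$ and $\varepsilon$. For $d\ge4$, both dependences are necessary unless $\mathrm P=\mathrm{NP}$. With $\Delta$ fixed, the ratio $\Delta^k(1-1/\Delta)^{k-1}$ of Proposition 3 falls below $\Delta^{k-\varepsilon}$ once $\varepsilon$ is small enough or $d$ is large enough.

**Maximum degree exactly $\Delta$.** To enforce this, add a disjoint star $K_{1,\Delta}$ to $G'$. A $d$-scattered set contains at most one vertex of the star. Discard that vertex, and take any single vertex of $G'$ if nothing remains. This loses at most a factor of $2$, which is absorbed by applying Theorem 1 with $\varepsilon/2$.

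## References

1. B. Bollobás and F. R. K. Chung. The diameter of a cycle plus a random matching. *SIAM Journal on Discrete Mathematics* 1(3), 1988.
2. P. Chalermsook, B. Laekhanukit and D. Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. *FOCS*, 2013.
3. S. O. Chan. Approximation resistance from pairwise-independent subgroups. *Journal of the ACM* 63(3), 2016.
4. H. Eto, T. Ito, Z. Liu and E. Miyano. Approximability of the distance independent set problem on regular graphs and planar graphs. *COCOA*, 2016.
5. I. Katsikarelis, M. Lampis and V. Th. Paschos. Improved (in-)approximability bounds for $d$-Scattered Set. arXiv:1910.05589, 2019.
6. L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC*, 2001.
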